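\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\rest}{{\upharpoonright}}

\title{Interpolation and Unions of Elementary Chains\\ in Infinitary Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-order logic and $L_{\omega_1\omega}$ have both Craig interpolation and Tarski's union property for elementary $\omega$-chains. We show that the two properties are incompatible for every logic that extends $L_{\dd^+\omega}$, where $\dd\leq 2^{\aleph_0}$ is the dominating number. Beyond the basic axioms of an abstract logic, we assume only that some cardinal bounds the number of symbols in a sentence. In particular, Shelah's logic $L^1_\kappa$ fails the union property, and so do all its extensions with such a bound. We also determine exactly where the obstruction begins: the valid implications of $L_{\lambda^+\omega}$ have interpolants in some such logic with the union property if and only if $\lambda<\dd$. For $L_{\omega_2\omega}$, the existence of such a logic is therefore independent of ZFC.
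\end{abstract}

\section{Introduction}

The \emph{interpolation theorem} of Craig \cite{Craig} and the \emph{elementary chain theorem} of Tarski and Vaught \cite{TV} are two basic tools of model theory. The property expressed by the second is called the \emph{union property}. Lindstr\"om \cite{Lin73} proved that, together with compactness, it characterises first-order logic. Both tools remain available in $L_{\omega_1\omega}$, where interpolation is due to Lopez-Escobar \cite{LE}. For uncountable $\lambda$, the logic $L_{\lambda^+\omega}$ keeps the union property but loses interpolation, as shown by Malitz \cite{Malitz}. Malitz found the missing interpolants in logics with infinite blocks of quantifiers, and these in turn lack the union property.

\emph{Shelah's logic} $L^1_\kappa$, introduced in \cite{Shelah}, comes close to having both properties. For $\kappa=\beth_\kappa$ it contains $L_{\lambda^+\omega}$ for all $\lambda<\kappa$, has interpolation, and admits a Lindstr\"om-style characterisation. Its sentences are also preserved under unions of $\omega$-chains, provided that the chain is elementary for a sufficiently large fragment of the stronger logic $L_{\kappa\kappa}$. This leaves two questions which, to our knowledge, have remained open. Does $L^1_\kappa$ have the union property for its own elementary chains? If not, does any other logic above these $L_{\lambda^+\omega}$ combine that property with interpolation?

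Here we answer both questions negatively. We give a single valid implication of $L_{\dd^+\omega}$ that has no interpolant in any logic with the union property. The logic need not have a syntax, a L\"owenheim--Skolem theorem or any form of compactness. We require only a cardinal bound on the number of symbols in its sentences, without which the union property can be vacuous. We then show that $\dd$ is optimal. For every $\lambda<\dd$ we obtain a logic with the union property that contains interpolants for all of $L_{\lambda^+\omega}$. For uncountable $\lambda$, it is built from a game with an ordinal clock.

The earlier work closest to ours is the following.
\begin{itemize}
\item V\"a\"an\"anen and Veli\v{c}kovi\'c \cite{VV} recall Lindstr\"om's theorem on the union property and characterise $L^1_\kappa$ through auxiliary submodel relations, one for each formula. Our result shows that the ordinary elementary submodel relation of $L^1_\kappa$ does not behave well under unions.

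\item Kivim\"aki, V\"a\"an\"anen and Villaveces \cite{KVV} introduce Cartagena logic, a fragment of $L^1_\kappa$ with an explicit syntax. It satisfies a union lemma for countable elementary chains, but not interpolation. We show that the loss of interpolation cannot be avoided by designing the logic differently.

\item Chain logic has forms of both interpolation and the union lemma; see D\v{z}amonja and V\"a\"an\"anen \cite{DV}. It is interpreted in structures equipped with a decomposition, whereas our results concern ordinary structures.

\item Our positive result uses two known arguments. One is Shelah's method for the strong undefinability of well-order \cite{Shelah}. The other is the diagonalisation behind Hurewicz's work on Menger's covering property \cite{Hurewicz}. We prove the versions that we need.
\end{itemize}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:neg} presents the implication without an interpolant (Theorem~\ref{thm:neg}), and Section~\ref{sec:pos} constructs the interpolating logics below $\dd$ (Theorem~\ref{thm:pos}). Section~\ref{sec:vs} combines these results and gives an explicit counterexample to the union property of $L^1_\kappa$. Two technical proofs are in the appendix.

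\section{Preliminaries}\label{sec:prelim}

We work in ZFC. Vocabularies consist of constants and finitary relation symbols, with functions represented by their graphs. We use the same letter for a structure and its universe. The logic $L_{\lambda^+\omega}$ extends first-order logic by conjunctions and disjunctions of at most $\lambda$ formulae. For background on abstract logics, see \cite{BF}.

\begin{definition}
A \textbf{logic} $\cL$ assigns to each vocabulary $\tau$ a class $\cL[\tau]$ of sentences, increasing with $\tau$, together with a satisfaction relation that respects isomorphisms, reducts and renamings of symbols. For an infinite cardinal $\kappa$, we call $\cL$ \textbf{$\kappa$-bounded} if every sentence of $\cL[\tau]$ belongs to $\cL[\tau_0]$ for some $\tau_0\subseteq\tau$ of size at most $\kappa$. It is \textbf{bounded} if it is $\kappa$-bounded for some $\kappa$.
\end{definition}

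In the terminology of \cite{BF}, this says that $\cL$ has an occurrence number. It carries no assumption about the definability of well-orders.

\begin{definition}
We write $M\prec_\cL N$ if $M$ is a substructure of $N$ and the expansions $(M,a)_{a\in M}$ and $(N,a)_{a\in M}$ satisfy the same $\cL$-sentences. A \textbf{chain} is a sequence $M_0\subseteq M_1\subseteq\cdots$ of structures indexed by $\omega$. It is \textbf{$\cL$-elementary} if $M_n\prec_\cL M_{n+1}$ for all $n$. The logic $\cL$ has the \textbf{union property} if $M_m\prec_\cL\bigcup_n M_n$ for every $\cL$-elementary chain and every $m$.
\end{definition}

Directly from the definition,
\begin{equation}\label{eq:sandwich}
M\subseteq N,\quad M\prec_\cL P\quad\text{and}\quad N\prec_\cL P
\qquad\text{imply}\qquad M\prec_\cL N.
\end{equation}

\begin{definition}
Suppose that $\varphi\models\psi$, and let $\tau$ be the common vocabulary of $\varphi$ and $\psi$. An \textbf{interpolant in $\cL$} is a sentence $\theta\in\cL[\tau]$ with $\varphi\models\theta$ and $\theta\models\psi$. We say that $\cL$ \textbf{interpolates} a logic $\cL_0$ if every valid implication between $\cL_0$-sentences has an interpolant in $\cL$. A logic has \textbf{interpolation} if it interpolates itself.
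\end{definition}

A family $\mathcal D\subseteq\omega^\omega$ is \textbf{dominating} if for every $g\in\omega^\omega$ there is $f\in\mathcal D$ with $g(i)\leq f(i)$ for all $i$. The least size of such a family is the \textbf{dominating number} $\dd$. Allowing finitely many exceptional $i$ gives the same cardinal. We have $\aleph_1\leq\dd\leq2^{\aleph_0}$, and Martin's Axiom implies $\dd=2^{\aleph_0}$; see \cite{Blass}.

\section{An implication without an interpolant}\label{sec:neg}

In this section we define two sentences $\varphi$ and $\psi$ with $\varphi\models\psi$. We then use chains to connect a reduct of a model of $\varphi$ to a reduct of a model of $\neg\psi$.

\subsection{Covered branches}

Let $\tau=\{r,E,I\}$, where $r$ is a constant and $E,I$ are binary. We think of $r$ as the root of a tree and of $E$ as its child relation, and read $I(y,x)$ as ``the node $y$ lies in $x$''. With new constants $e_n$ $(n<\omega)$, let
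\[
\psi:=\Big(e_0=r\wedge\bigwedge_{n<\omega}E(e_n,e_{n+1})\Big)\rightarrow
\exists x\bigwedge_{n<\omega}I(e_n,x).
\]
Fix a dominating family $\mathcal D$ of size $\dd$. With new unary predicates $P_m$ $(m<\omega)$ and new constants $c_f$ $(f\in\mathcal D)$, let
\begin{align*}
\pi_{f,n}(y_0,\dots,y_n)&:=\ y_0=r\wedge\bigwedge_{i<n}\Big(E(y_i,y_{i+1})\wedge\bigvee_{m\leq f(i)}P_m(y_{i+1})\Big),\\
\varphi&:=\ \forall y\bigvee_{m<\omega}P_m(y)\ \wedge
\bigwedge_{f\in\mathcal D}\bigwedge_{n<\omega}\forall y_0\dots\forall y_n\big(\pi_{f,n}\rightarrow I(y_n,c_f)\big).
\end{align*}
Thus $\varphi\in L_{\dd^+\omega}$ and $\psi\in L_{\omega_1\omega}$, and their common vocabulary is $\tau$.

\begin{lemma}\label{lem:valid}
$\varphi\models\psi$.
\end{lemma}

\begin{proof}
Assume $\varphi$ and the antecedent of $\psi$. Choose $g\in\omega^\omega$ such that $P_{g(i)}(e_{i+1})$ holds for all $i$, and choose $f\in\mathcal D$ above $g$. Then $\pi_{f,n}(e_0,\dots,e_n)$, and hence $I(e_n,c_f)$, holds for every $n$.
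\end{proof}

\subsection{Local chains}

For the rest of this section, fix an infinite cardinal $\kappa$.

\begin{definition}
A chain $(N_k)_{k<\omega}$ is \textbf{$\kappa$-local} if for every $k$ and every $C\subseteq N_k$ with $|C|\leq\kappa$, some isomorphism from $N_k$ onto $N_{k+1}$ fixes $C$ pointwise.
\end{definition}

\begin{lemma}\label{lem:local}
A $\kappa$-local chain is $\cL$-elementary for every $\kappa$-bounded logic $\cL$.
\end{lemma}

\begin{proof}
A sentence with constants from $N_k$ uses a set $C$ of at most $\kappa$ of them, and $(N_k,a)_{a\in C}\cong(N_{k+1},a)_{a\in C}$.
\end{proof}

Let $F$ be an ordered field in which every set of size at most $\kappa$ is bounded, for instance a $\kappa^+$-saturated elementary extension of $\mathbb Q$. Put
\[
D_k:=\{d\in F\mid d<k\}\quad(k<\omega),\qquad D_\omega:=\bigcup_{k<\omega}D_k.
\]

\begin{example}\label{ex:orders}
The linear orders $D_k$ form a $\kappa$-local chain. Indeed, let $W\subseteq D_k$ have size at most $\kappa$. Choose $t>0$ above all the elements $1/(k-w)$ with $w\in W$. Then $a:=k-1/t$ is an upper bound for $W$ in $D_k$. The map that fixes every $d\leq a$ and sends the interval $(a,k)$ affinely onto $(a,k+1)$ is an isomorphism from $D_k$ onto $D_{k+1}$.
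\end{example}

The union $D_\omega$ has a countable cofinal subset, while no $D_k$ has one. Below we use this change of cofinality at every level of a tree.

\subsection{Structures of bounded trees}

\begin{definition}
A \textbf{node} is a finite sequence of elements of $D_\omega$. A \textbf{bounded tree} is a non-empty set $x$ of nodes, closed under initial segments, such that for every $s\in x$ there is $b_x(s)\in D_\omega$ with
\[
s\cat d\in x\quad\text{iff}\quad d\leq b_x(s).
\]
The $\tau$-structure $Q$ has as its universe the disjoint union of the set of nodes and the set of bounded trees. The constant $r$ is the empty sequence, $E$ consists of the pairs $(s,s\cat d)$ of nodes, and $I$ is membership of a node in a bounded tree.
\end{definition}

We obtain substructures of $Q$ by restricting the children of the nodes $0^i=(0,\dots,0)$. Note that $0\in D_1\setminus D_0$.

\begin{definition}
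For $n<\omega$ and $k\leq\omega$, let $T_{n,k}$ be the set of nodes $s$ such that:
\begin{enumerate}
\item[(a)] if $i<n$ and $0^i\cat d$ is an initial segment of $s$, then $d\in D_1$;
\item[(b)] if $0^n\cat d$ is an initial segment of $s$, then $d\in D_k$.
\end{enumerate}
Let $M_{n,k}$ be the substructure of $Q$ consisting of $T_{n,k}$ and all bounded trees $x\subseteq T_{n,k}$.
\end{definition}

\begin{lemma}\label{lem:array}
For every $n<\omega$, the following hold.
\begin{enumerate}
\item The sequence $(M_{n,k})_{k<\omega}$ is a $\kappa$-local chain with union $M_{n,\omega}$.
\item $M_{n+1,\omega}=M_{n,1}$.
\item $M_{n,0}\subseteq M_{n+1,0}$. Moreover, $0^n\in T_{n,0}$ and $0^{n+1}\notin T_{n,0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\emph{Sketch}) For (1), apply the isomorphisms of Example~\ref{ex:orders} to the children of $0^n$. The other claims follow by comparing the conditions (a) and (b). The appendix contains the full proof.
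\end{proof}

By (3), we can form the structure $M_\infty:=\bigcup_{n<\omega}M_{n,0}$.

\begin{lemma}\label{lem:expand}
The structure $Q$ can be expanded to a model of $\varphi$, and $M_\infty$ to a model of $\neg\psi$.
\end{lemma}

\begin{proof}
In $Q$, let $P_m$ consist of the root, all bounded trees, and all nodes whose last entry is at most $m$. These sets cover $Q$, by the definition of $D_\omega$. Interpret $c_f$ as the set of nodes $s$ with $s(i)\leq f(i)$ for all $i<|s|$. This is a bounded tree, with bound $f(|s|)$ at $s$. If $\pi_{f,n}(y_0,\dots,y_n)$ holds, then $y_n$ is such a node. Hence $\varphi$ holds.

In $M_\infty$, interpret $e_n$ as $0^n$. The antecedent of $\psi$ holds. Every bounded tree in $M_\infty$ is contained in some $T_{n,0}$ and therefore omits $0^{n+1}$. So the consequent fails.
\end{proof}

\begin{proposition}\label{prop:outer}
Let $\cL$ be a $\kappa$-bounded logic such that $N_m\prec_\cL\bigcup_kN_k$ for every $\kappa$-local chain $(N_k)_{k<\omega}$ and every $m$. Then $M_{0,0}\prec_\cL Q$, and the chain $(M_{n,0})_{n<\omega}$ is $\cL$-elementary.
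\end{proposition}

\begin{proof}
By Lemma~\ref{lem:array}(1) and the assumption, $M_{n,0}\prec_\cL M_{n,\omega}$ for all $n$. Since $M_{0,\omega}=Q$, the first claim follows. By Lemma~\ref{lem:array}(2), we also have
\[
M_{n+1,0}\prec_\cL M_{n+1,\omega}=M_{n,1}.
\]
Lemma~\ref{lem:local} gives $M_{n,0}\prec_\cL M_{n,1}$. As $M_{n,0}\subseteq M_{n+1,0}$, we conclude from \eqref{eq:sandwich} that $M_{n,0}\prec_\cL M_{n+1,0}$.
\end{proof}

\begin{theorem}\label{thm:neg}
The valid implication $\varphi\models\psi$ of $L_{\dd^+\omega}$ has no interpolant in any bounded logic with the union property.
\end{theorem}

\begin{proof}
Let $\cL$ be $\kappa$-bounded and have the union property, and carry out the construction above for this $\kappa$. By Lemma~\ref{lem:local}, the assumption of Proposition~\ref{prop:outer} holds. Hence $M_{0,0}\prec_\cL Q$, and a further application of the union property gives $M_{0,0}\prec_\cL M_\infty$. So $Q$ and $M_\infty$ satisfy the same sentences of $\cL[\tau]$. By Lemma~\ref{lem:expand}, an interpolant would be true in $Q$ and false in $M_\infty$.
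\end{proof}

\begin{remark}
Elementary substructures are sometimes defined using only finite tuples of parameters. The same proof applies to the resulting version of the union property, and then no boundedness assumption is needed.
\end{remark}

\section{Analysing chains below the dominating number}\label{sec:pos}

We now show that no implication of $L_{\lambda^+\omega}$ with $\lambda<\dd$ behaves like the one above. We close a game equivalence under unions of chains, prove that the closure still respects the valid implications of $L_{\lambda^+\omega}$, and turn it into a logic.

Throughout this section $\lambda$ is an uncountable cardinal and $\beta:=(2^\lambda)^+$. In the first two subsections, vocabularies have size at most $\lambda$.

\subsection{Chain equivalence}

\begin{definition}
The \textbf{clocked game} on structures $M$ and $N$ is played by Abelard and Eloise, with a clock that starts at $\beta$. In each round Abelard lowers the clock to a smaller ordinal and chooses a sequence of length $\lambda$ in one structure. Eloise replies with a sequence of length $\lambda$ in the other. The play ends when the clock has reached $0$. Eloise wins if the sequences chosen in $M$ and the corresponding sequences in $N$ jointly satisfy the same atomic formulae. We write $M\approx_0N$ if she has a winning strategy.
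\end{definition}

This is the usual Ehrenfeucht--Fra\"iss\'e game for $L_{\infty\lambda^+}$ up to quantifier rank $\beta$. Define the $\gamma$-type of a sequence $\bar a$ in $M$ to consist of its atomic type and, for each $\delta<\gamma$, the set of $\delta$-types of the sequences $\bar a\bar b$ with $\bar b\in M^\lambda$. By induction on the clock, $M\approx_0N$ holds iff the empty sequence has the same $\beta$-type in both structures. So $\approx_0$ is an equivalence relation that contains isomorphism and has only a set of classes in each vocabulary.

\begin{definition}
We define equivalence relations $\approx_\alpha$ by recursion on $\alpha<\omega_1$. Call a chain $(M_n)_{n<\omega}$ an \textbf{$\alpha$-chain} if
\[
(M_n,\bar a)\approx_\alpha(M_{n+1},\bar a)\qquad\text{for all }n<\omega\text{ and }\bar a\in M_n^\lambda.
\]
For $\alpha>0$, let $\approx_\alpha$ be the equivalence relation generated by the relations $\approx_\gamma$ with $\gamma<\alpha$ and by all pairs $(M_0,\bigcup_nM_n)$ where $(M_n)_{n<\omega}$ is a $\gamma$-chain for some $\gamma<\alpha$. We call $M$ and $N$ \textbf{chain equivalent}, written $M\approx N$, if $M\approx_\alpha N$ for some $\alpha<\omega_1$.
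\end{definition}

Formally, $M\approx_\alpha N$ means that the recursion produces this pair when all structures are taken from some $V_\chi$. By Replacement, this first-order definition satisfies the clauses above.

The next lemma shows that $\omega_1$ steps suffice.

\begin{lemma}\label{lem:closed}
\leavevmode
\begin{enumerate}
\item Each $\approx_\alpha$ is preserved under reducts and renamings.
\item Let $(M_n)_{n<\omega}$ be a chain with $(M_n,\bar a)\approx(M_{n+1},\bar a)$ for all $n$ and all $\bar a\in M_n^\lambda$. Then $M_0\approx\bigcup_nM_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) is clear for $\alpha=0$. It follows for all $\alpha$ by induction, because reducts and renamings commute with unions of chains.

For (2), fix $n$. Suppose that for every $\alpha<\omega_1$ there is $\bar a_\alpha\in M_n^\lambda$ with $(M_n,\bar a_\alpha)\not\approx_\alpha(M_{n+1},\bar a_\alpha)$. Since $\lambda\geq\aleph_1$, we can merge these sequences into one sequence $\bar a\in M_n^\lambda$. By assumption, $(M_n,\bar a)\approx_\alpha(M_{n+1},\bar a)$ for some $\alpha$. By (1), this contradicts the choice of $\bar a_\alpha$.

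Thus a single $\alpha_n<\omega_1$ works for all sequences in $M_n^\lambda$. With $\alpha:=\sup_n\alpha_n<\omega_1$ we have an $\alpha$-chain, and so $M_0\approx_{\alpha+1}\bigcup_nM_n$.
\end{proof}

\subsection{From chain equivalence to isomorphism}

The hypothesis $\lambda<\dd$ will be used only through the following lemma, whose proof is a Hurewicz diagonalisation.

\begin{lemma}\label{lem:hur}
Let $(S_n)_{n<\omega}$ be a chain with union $S_\omega$ and with $|S_0|<\dd$. Let $Z_0\subseteq Z_1\subseteq\cdots$ be sets covering $S_\omega$. Suppose that for all $n,k<\omega$ there is an isomorphism $f_{n,k}\colon S_n\to S_{n+1}$ fixing $S_n\cap Z_k$ pointwise. Then $S_0\cong S_\omega$.
\end{lemma}

\begin{proof}
For $s\in\omega^n$, let $g_s:=f_{n-1,s(n-1)}\circ\dots\circ f_{0,s(0)}$, with $g_\emptyset$ the identity. This is an isomorphism from $S_0$ onto $S_n$. For $a\in S_0$, define $u_a\in\omega^\omega$ recursively. Let $u_a(n)$ be the least $k$ such that $g_s(a)\in Z_k$ for each of the finitely many $s\in\omega^n$ satisfying $s(i)<u_a(i)$ for all $i<n$.

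The family $\{u_a\mid a\in S_0\}$ is not dominating. Hence there is $v\in\omega^\omega$ such that for every $a$ we have $v(n)\geq u_a(n)$ for some $n$. By enlarging $v$, we may take it to be strictly increasing. Write $g_n$ for $g_{v\rest n}$.

Say that $a$ \emph{settles at $n$} if $g_n(a)\in Z_{v(n)}$. In that case every $f_{m,v(m)}$ with $m\geq n$ fixes $g_n(a)$, so $g_m(a)=g_n(a)$ for all $m\geq n$. By the definition of $u_a$, every $a$ settles at the least $n$ with $v(n)\geq u_a(n)$. Let $g(a)$ be the eventual value of $g_n(a)$.

On each finite set $g$ agrees with some $g_n$, so $g$ embeds $S_0$ into $S_\omega$. Given $b\in S_\omega$, choose $n$ with $b\in S_n\cap Z_{v(n)}$. Then $g_n^{-1}(b)$ settles at $n$, and $g$ maps it to $b$. So $g$ is onto.
\end{proof}

To obtain the isomorphisms $f_{n,k}$, we pass to a model of set theory in which the clock can be lowered forever. If $\fB=(B,\in^\fB)$ and $b\in B$, we write $b^*:=\{c\in B\mid c\in^\fB b\}$.

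The following lemma is a version of Shelah's construction in \cite{Shelah}. Its counting step uses a regular cardinal above the number of possible moves, as does the bound on stable time limits in \cite{GKR}.

\begin{lemma}\label{lem:clock}
Let $\chi>\beta$ be an ordinal of cofinality greater than $\lambda$. Let $H_0\prec(V_\chi,\in)$ have size $\lambda$, with $\lambda\cup\{\lambda,\beta\}\subseteq H_0$. Then $H_0$ has an elementary extension $\fB$ of size $\lambda$, with elements $\gamma_k$ and $z_k$ $(k<\omega)$, such that:
\begin{enumerate}
\item[(a)] $\gamma_0=\beta$, and $\gamma_{k+1}\in^\fB\gamma_k$ for all $k$;
\item[(b)] the sets $z_k^*$ increase, their union is $B$, and $\fB\models|z_k|\leq\lambda$ for all $k$;
\item[(c)] $y^*=y$ for every $y\in H_0$ with $|y|\leq\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\emph{Sketch}) Consider finite chains of elementary submodels of size $\lambda$ together with finite descending sequences below $\beta$. They have at most $2^\lambda$ isomorphism types. Since $\beta>2^\lambda$ is regular, we can keep extending a type while the last ordinal remains arbitrarily large below $\beta$. The direct limit is $\fB$. The appendix contains the full proof.
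\end{proof}

\begin{proposition}\label{prop:sep}
Assume $\lambda<\dd$. Let $\varphi_0$ and $\varphi_1$ be sentences of $L_{\lambda^+\omega}$ with vocabularies $\tau_0$ and $\tau_1$, and put $\sigma:=\tau_0\cap\tau_1$. If $M\models\varphi_0$, $N\models\varphi_1$ and $M\rest\sigma\approx N\rest\sigma$, then $\varphi_0\wedge\varphi_1$ has a model.
\end{proposition}

\begin{proof}
By the Reflection Theorem, choose $\chi>\beta$ of cofinality greater than $\lambda$ such that $V_\chi$ contains the given objects and reflects the finitely many definitions and set-theoretic facts used below. These include the recursive clauses for $\approx_\alpha$ and for satisfaction. Take $H_0$ as in Lemma~\ref{lem:clock}, containing $M$, $N$, the two sentences and their vocabularies. Let $\fB$ be given by that lemma.

By (c), the model $\fB$ adds no elements to $\omega$, $\omega_1$, $\lambda$, $\tau_0$ or $\tau_1$. In particular, its finite sequences are really finite. A structure $S$ in the sense of $\fB$, with vocabulary $\rho$, therefore determines an actual $\rho^*$-structure $S^*$ of size at most $\lambda$. We prove by induction on $\alpha<\omega_1$ that, for all such $S$ and $S'$,
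\begin{equation}\label{eq:iso}
\fB\models S\approx_\alpha S'\qquad\text{implies}\qquad S^*\cong(S')^*.
\end{equation}

Suppose first that $\alpha=0$. Then $\fB$ contains a winning strategy for Eloise. Let Abelard play against it with the clock values $\gamma_1,\gamma_2,\dots$. In round $2k$ he chooses a $\lambda$-sequence of $\fB$ whose range includes $S\cap z_k$, and in round $2k+1$ one whose range includes $S'\cap z_k$. Every finite part of this play belongs to $\fB$ and is legal there by (a). So the correspondence produced preserves atomic formulae. By (b) it covers both structures, and hence it is an isomorphism.

Suppose next that $\alpha>0$. In $\fB$, the structures $S$ and $S'$ are connected by finitely many generating pairs, each belonging to some $\gamma<\alpha$. These $\gamma$ are actual countable ordinals. Pairs in $\approx_\gamma$ are covered by the induction hypothesis. It remains to consider a $\gamma$-chain $(S_n)_{n<\omega}$ of $\fB$, with union $S_\omega$. Since $\omega^*=\omega$, the structure $S_\omega^*$ is the union of the chain $(S_n^*)_{n<\omega}$. Given $n$ and $k$, choose in $\fB$ a sequence $\bar a\in S_n^\lambda$ whose range includes $S_n\cap z_k$. Then
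\[
\fB\models(S_n,\bar a)\approx_\gamma(S_{n+1},\bar a).
\]
The induction hypothesis gives an isomorphism $S_n^*\to S_{n+1}^*$ fixing $S_n^*\cap z_k^*$ pointwise. As $|S_0^*|\leq\lambda<\dd$, Lemma~\ref{lem:hur} with $Z_k:=z_k^*$ yields $S_0^*\cong S_\omega^*$. This proves \eqref{eq:iso}.

For some $\alpha<\omega_1$ we have $M\rest\sigma\approx_\alpha N\rest\sigma$, and this holds in $\fB$ by reflection and elementarity. Hence $M^*\rest\sigma\cong N^*\rest\sigma$.

All subformulae of $\varphi_0$ belong to $H_0$, and by (c) their conjunctions and disjunctions acquire no new members in $\fB$. By induction on subformulae, satisfaction in $M^*$ agrees with satisfaction in $M$ as computed by $\fB$. Thus $M^*\models\varphi_0$, and likewise $N^*\models\varphi_1$. Transporting the symbols of $\tau_1\setminus\sigma$ along the isomorphism gives a model of $\varphi_0\wedge\varphi_1$.
\end{proof}

\subsection{The interpolating logic}

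We add to $L_{\lambda^+\omega}$ a Lindstr\"om quantifier \cite{Lin66} for each class of structures closed under chain equivalence.

\begin{definition}
Fix a vocabulary with $\lambda$ constants and $\lambda$ relation symbols of each arity. Let $\rho$ range over its subsets, and $K$ over the $\approx$-closed classes of $\rho$-structures. The logic $\cU_\lambda$ has the formation rules of $L_{\lambda^+\omega}$, together with a rule forming
\[
\mathsf Q_K\big(\delta(x),\ (\theta_R(\bar x_R))_{R\in\rho},\ (\theta_c(x))_{c\in\rho}\big).
\]
Here $R$ ranges over relation symbols and $c$ over constants. The displayed variables become bound, and every formula must have only finitely many free variables.

The new formula is true if the given formulae define a $\rho$-structure that belongs to $K$. Its universe is the set defined by $\delta$, which must be non-empty. Its relations are defined on that set by the $\theta_R$. Each $\theta_c$ must hold of exactly one element of that set, which interprets $c$.
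\end{definition}

Every formula has at most $\lambda$ symbols, so $\cU_\lambda$ is $\lambda$-bounded. Each $K$ is coded by a set of $\beta$-types, so $\cU_\lambda$ has only a set of sentences in each vocabulary.

\begin{theorem}\label{thm:pos}
The logic $\cU_\lambda$ has the union property. If $\lambda<\dd$, then it interpolates $L_{\lambda^+\omega}$.
\end{theorem}

\begin{proof}
Let $(M_n)_{n<\omega}$ be a $\cU_\lambda$-elementary chain with union $M_\omega$. We show by induction on formulae $\theta$ in its vocabulary that, for all $m$ and all finite tuples $\bar b$ from $M_m$,
\[
M_m\models\theta(\bar b)\quad\text{iff}\quad M_\omega\models\theta(\bar b).
\]
This suffices, since it also applies to the elementary chain $((M_n,a)_{a\in M_m})_{n\geq m}$.

Atomic formulae and connectives are immediate. For an existential quantifier, a witness in $M_\omega$ lies in some $M_n$ with $n\geq m$. It is a witness there by the induction hypothesis, and $M_m\prec_{\cU_\lambda}M_n$. Conversely, a witness in $M_m$ remains one in $M_\omega$.

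Now let $\theta$ begin with $\mathsf Q_K$. By the induction hypothesis, the sets defined by its immediate subformulae in $M_n$, for $n\geq m$, are the restrictions of those defined in $M_\omega$. Each requirement for defining a $\rho$-structure is first-order over these subformulae. By the preceding cases, the requirements either hold in all these $M_n$ and in $M_\omega$, or fail in all of them. If they fail, $\theta$ is false throughout.

If they hold, the defined structures form a chain $(S_n)_{n\geq m}$ whose union is the structure $S_\omega$ defined in $M_\omega$. Let $\bar a\in S_n^\lambda$, and let $K'$ be the $\approx$-class of $(S_n,\bar a)$, with symbols renamed if necessary. Using $\mathsf Q_{K'}$ and the formulae $x=a_i$, we can say that the defined structure expanded by $\bar a$ belongs to $K'$. This sentence has constants from $M_n$ and is true in $M_n$, so it is true in $M_{n+1}$. Thus $(S_n,\bar a)\approx(S_{n+1},\bar a)$. By Lemma~\ref{lem:closed}(2), $S_m\approx S_\omega$. Hence $S_m\in K$ iff $S_\omega\in K$, which completes the induction.

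Finally, assume $\lambda<\dd$. Let $\varphi_0\models\psi_0$ be an implication of $L_{\lambda^+\omega}$ with common vocabulary $\sigma$. Let $K$ be the class of $\sigma$-structures that are chain equivalent to the reduct of a model of $\varphi_0$. It is $\approx$-closed, so it is defined by a sentence $\theta\in\cU_\lambda[\sigma]$. Clearly $\varphi_0\models\theta$. If $\theta\wedge\neg\psi_0$ had a model, then so would $\varphi_0\wedge\neg\psi_0$, by Proposition~\ref{prop:sep}. Hence $\theta\models\psi_0$.
\end{proof}

\section{Interpolation vs the union property}\label{sec:vs}

\subsection{The exact threshold}

\begin{theorem}\label{thm:main}
For every infinite cardinal $\lambda$, the following are equivalent.
\begin{enumerate}
\item Some bounded logic with the union property interpolates $L_{\lambda^+\omega}$.
\item $\lambda<\dd$.
\end{enumerate}
In particular, no bounded logic extending $L_{\dd^+\omega}$ has both interpolation and the union property.
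\end{theorem}

\begin{proof}
If $\lambda\geq\dd$, then (1) fails by Theorem~\ref{thm:neg}. If $\aleph_1\leq\lambda<\dd$, then (1) holds by Theorem~\ref{thm:pos}. For $\lambda=\aleph_0$, take $L_{\omega_1\omega}$ itself. It has interpolation \cite{LE}, and it has the union property by the cases for connectives and existential quantifiers in the preceding proof.

For the last claim, an extension of $L_{\dd^+\omega}$ with interpolation would interpolate $L_{\dd^+\omega}$.
\end{proof}

\begin{corollary}
If ZFC is consistent, it does not decide whether some bounded logic with the union property interpolates $L_{\omega_2\omega}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the statement is equivalent to $\dd>\aleph_1$. This fails under the Continuum Hypothesis and holds under Martin's Axiom with $2^{\aleph_0}>\aleph_1$.
\end{proof}

\subsection{Elementary chains in Shelah's logic}

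Let $\kappa=\beth_\kappa$. We recall the \textbf{delayed game} of \cite{Shelah} on two structures, with width $\mu$ and clock $\gamma$; see also \cite{VV}. In each round Abelard lowers the clock and selects at most $\mu$ elements of each structure. Eloise gives each selected element a deadline, which is the number of the current round or a larger natural number. She then extends her partial isomorphism to cover all elements whose deadline has arrived. A player who cannot move loses.

A sentence of $L^1_\kappa$ is a class of structures, in a vocabulary of size less than $\kappa$, that is closed under the relation ``Eloise has a winning strategy'' for some fixed $\mu,\gamma<\kappa$. In particular, $L^1_\kappa$ is $\kappa$-bounded. We use two theorems of \cite{Shelah}: for $\kappa=\beth_\kappa$, this logic extends $L_{\lambda^+\omega}$ for every $\lambda<\kappa$, and it has interpolation.

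The following is a special case of Shelah's lemma on unions.

\begin{lemma}\label{lem:delay}
If $(N_k)_{k<\omega}$ is a $\kappa$-local chain with union $N_\omega$, then $N_m\prec_{L^1_\kappa}N_\omega$ for every $m$.
\end{lemma}

\begin{proof}
We may assume $m=0$. Let $C\subseteq N_0$ have size less than $\kappa$. We describe a strategy on $(N_0,a)_{a\in C}$ and $(N_\omega,a)_{a\in C}$ that wins for every width less than $\kappa$ and every clock.

In round $j$, Eloise has an isomorphism $g_j\colon N_0\to N_j$ that fixes $C$ and extends her earlier moves. Initially $g_0$ is the identity. An element selected in the first structure gets deadline $j$. An element $b$ selected in the second gets as its deadline the least $j'\geq j$ with $b\in N_{j'}$. All elements now due lie in the domain or range of $g_j$, as appropriate, so she plays the restriction $p_j$ of $g_j$ that covers them. She then chooses an isomorphism $f\colon N_j\to N_{j+1}$ fixing $C$ and the range of $p_j$, and puts $g_{j+1}:=f\circ g_j$.
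\end{proof}

\begin{theorem}\label{thm:shelah}
Let $\kappa=\beth_\kappa$. Neither $L^1_\kappa$ nor any bounded extension of it has the union property. Moreover, the chain $(M_{n,0})_{n<\omega}$ of Section~\ref{sec:neg} is $L^1_\kappa$-elementary, and some sentence of $L^1_\kappa$ holds in all its members and fails in its union.
\end{theorem}

\begin{proof}
Since $\dd\leq2^{\aleph_0}<\kappa$, the implication $\varphi\models\psi$ has an interpolant $\theta$ in $L^1_\kappa$, and hence in every extension of it. The first claim follows from Theorem~\ref{thm:neg}.

By Lemma~\ref{lem:delay} and Proposition~\ref{prop:outer}, the chain is $L^1_\kappa$-elementary and its members are $L^1_\kappa$-equivalent to $Q$. By Lemma~\ref{lem:expand}, $\theta$ holds in $Q$ and fails in $M_\infty$.
\end{proof}

\begin{remark}
Boundedness cannot be omitted from Theorem~\ref{thm:main}. The union of the logics $L^1_\kappa$ over all $\kappa=\beth_\kappa$ has interpolation and extends $L_{\infty\omega}$. For every structure $M$ it contains the sentence $\forall x\bigvee_{a\in M}x=a$. It therefore admits no proper elementary extensions, and has the union property trivially.
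\end{remark}

\subsection*{Concluding remarks}

Once a bounded logic contains $L_{\dd^+\omega}$, it must give up either interpolation or the union property. Shelah's logic gives up the second, and Cartagena logic the first. If $\dd=\aleph_1$, for instance under the Continuum Hypothesis, then $L_{\omega_1\omega}$ is the last of the logics $L_{\lambda^+\omega}$ to have a bounded extension with both.

Two questions remain. For $\aleph_1\leq\lambda<\dd$, we have shown that $\cU_\lambda$ interpolates $L_{\lambda^+\omega}$, but not that it interpolates itself. We do not know whether $L_{\lambda^+\omega}$ can then have a bounded extension with both properties. We also do not know whether Beth's definability property is already incompatible with the union property above $L_{\dd^+\omega}$.

\begin{thebibliography}{99}

\bibitem{BF} J.~Barwise and S.~Feferman, editors. \emph{Model-Theoretic Logics}. Springer, 1985.

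\bibitem{Blass} A.~Blass. Combinatorial cardinal characteristics of the continuum. In \emph{Handbook of Set Theory}. Springer, 2010.

\bibitem{Craig} W.~Craig. Three uses of the Herbrand--Gentzen theorem in relating model theory and proof theory. \emph{Journal of Symbolic Logic} 22, 1957.

\bibitem{DV} M.~D\v{z}amonja and J.~V\"a\"an\"anen. Chain logic and Shelah's infinitary logic. \emph{Israel Journal of Mathematics}, 2021. arXiv:1908.01177.

\bibitem{GKR} V.~Goranko, A.~Kuusisto and R.~R\"onnholm. Game-theoretic semantics for alternating-time temporal logic. \emph{ACM Transactions on Computational Logic} 19, 2018.

\bibitem{Hurewicz} W.~Hurewicz. \"Uber Folgen stetiger Funktionen. \emph{Fundamenta Mathematicae} 9, 1927.

\bibitem{KVV} S.~Kivim\"aki, J.~V\"a\"an\"anen and A.~Villaveces. Cartagena logic. arXiv:2108.13495.

\bibitem{Lin66} P.~Lindstr\"om. First order predicate logic with generalized quantifiers. \emph{Theoria} 32, 1966.

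\bibitem{Lin73} P.~Lindstr\"om. A characterization of elementary logic. In \emph{Modality, Morality and Other Problems of Sense and Nonsense}. Gleerup, 1973.

\bibitem{LE} E.~G.~K.~Lopez-Escobar. An interpolation theorem for denumerably long formulas. \emph{Fundamenta Mathematicae} 57, 1965.

\bibitem{Malitz} J.~Malitz. Infinitary analogs of theorems from first order model theory. \emph{Journal of Symbolic Logic} 36, 1971.

\bibitem{Shelah} S.~Shelah. Nice infinitary logics. \emph{Journal of the American Mathematical Society} 25, 2012. arXiv:1005.2806.

\bibitem{TV} A.~Tarski and R.~L.~Vaught. Arithmetical extensions of relational systems. \emph{Compositio Mathematica} 13, 1957.

\bibitem{VV} J.~V\"a\"an\"anen and B.~Veli\v{c}kovi\'c. On some infinitary logics. arXiv:2402.13344.

\end{thebibliography}

\section*{APPENDIX: REMAINING PROOFS}

\subsection*{Proof of Lemma~\ref{lem:array}}

(1) The sets $T_{n,k}$ with $k<\omega$ increase, and their union is $T_{n,\omega}$. Let $x\subseteq T_{n,\omega}$ be a bounded tree. If $0^n\notin x$, then $x\subseteq T_{n,0}$. Otherwise $b_x(0^n)\in D_k$ for some $k<\omega$, and then $x\subseteq T_{n,k}$. Hence $M_{n,\omega}=\bigcup_kM_{n,k}$.

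To prove locality, let $C\subseteq M_{n,k}$ have size at most $\kappa$. Let $W$ consist of
\begin{itemize}
\item all $d$ such that $0^n\cat d$ is an initial segment of a node in $C$;
\item all $b_x(0^n)$, where $x\in C$ is a bounded tree containing $0^n$.
\end{itemize}
For such a tree we have $0^n\cat b_x(0^n)\in x\subseteq T_{n,k}$. So $W\subseteq D_k$, and $|W|\leq\kappa$. By Example~\ref{ex:orders}, there are an upper bound $a\in D_k$ for $W$ and an order isomorphism $h\colon D_k\to D_{k+1}$ fixing every $d\leq a$.

Define $p\colon T_{n,k}\to T_{n,k+1}$ by
\[
p(0^n\cat d\cat t):=0^n\cat h(d)\cat t,
\]
and let $p$ fix all nodes that do not properly extend $0^n$. A node extending $0^n$ automatically satisfies (a), and (b) places no restriction on $t$. So $p$ is a bijection. Both $p$ and its inverse preserve the root, the child relation and initial segments.

For $s\neq0^n$ we have $p(s\cat d)=p(s)\cat d$. At $0^n$, the map $h$ sends $\{d\in F\mid d\leq b\}$ onto $\{d\in F\mid d\leq h(b)\}$ for each $b\in D_k$, since $D_k$ and $D_{k+1}$ are initial segments of $F$. Hence the image $p[x]$ of a bounded tree $x\subseteq T_{n,k}$ is a bounded tree. Its bound at $p(s)$ is $h(b_x(s))$ if $s=0^n$, and $b_x(s)$ otherwise. The same reasoning applies to $p^{-1}$.

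Thus $p$, together with $x\mapsto p[x]$, is an isomorphism from $M_{n,k}$ onto $M_{n,k+1}$. By the choice of $a$, it fixes every node in $C$ and every node of a tree in $C$. It therefore fixes $C$ pointwise.

\smallskip
(2) Condition (b) is vacuous for $T_{n+1,\omega}$. So $T_{n+1,\omega}$ and $T_{n,1}$ are both defined by requiring $d\in D_1$ whenever $i\leq n$ and $0^i\cat d$ is an initial segment of the node.

\smallskip
(3) We have $0^n\in T_{n,0}$ because $0\in D_1$. Since $0\notin D_0$, no node of $T_{n,0}$ has $0^{n+1}$ as an initial segment. The nodes of $T_{n,0}$ therefore satisfy condition (b) for $T_{n+1,0}$ vacuously. They satisfy its condition (a) because $D_0\subseteq D_1$. Hence $T_{n,0}\subseteq T_{n+1,0}$, and so $M_{n,0}\subseteq M_{n+1,0}$. \qed

\subsection*{Proof of Lemma~\ref{lem:clock}}

A \emph{$k$-approximation} is a tuple $(H_0,\dots,H_k,\gamma_0,\dots,\gamma_k)$, starting with the given $H_0$, such that:
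\begin{itemize}
\item each $H_i$ is an elementary submodel of $(V_\chi,\in)$ of size $\lambda$;
\item $H_i\cup\{H_i\}\subseteq H_{i+1}$ for $i<k$;
\item $\beta=\gamma_0>\dots>\gamma_k$ are ordinals with $\gamma_i\in H_i$.
\end{itemize}
Its \emph{type} is the isomorphism type of $(H_k,\in)$ expanded by constants for all elements of $H_0$, for the sets $H_0,\dots,H_{k-1}$, and for $\gamma_0,\dots,\gamma_k$. There are at most $2^\lambda$ types. The type of a $(k+1)$-approximation determines the type of its initial $k$-approximation, whose universe is the set of members of the constant $H_k$.

Call a type \emph{persistent} if, for every $\delta<\beta$, it is realised by an approximation whose last ordinal exceeds $\delta$. The type of the $0$-approximation is persistent.

Let $t$ be a persistent type of $k$-approximations. For each $\delta<\beta$, take a realisation of $t$ with $\gamma_k>\delta$. Since $\operatorname{cf}(\chi)>\lambda$, we have $H_k\in V_\chi$. Put $\gamma_{k+1}:=\delta$, and choose $H_{k+1}\prec V_\chi$ of size $\lambda$ including $H_k\cup\{H_k,\delta\}$. As $\beta$ is regular and greater than $2^\lambda$, one type arises in this way for unboundedly many $\delta$. That type is persistent and extends $t$.

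We thus obtain types $t_0,t_1,\dots$, each extending the previous one. Choose a realisation of each. The last model of the $k$-th realisation is isomorphic, with all its constants, to the model $H_k$ of the next realisation, and $H_k\prec H_{k+1}$ there. These isomorphisms form a system of elementary embeddings over $H_0$. Let $\fB$ be its direct limit. It is an elementary extension of $H_0$ of size $\lambda$. Let $\gamma_k$ and $z_k$ be the elements of $\fB$ named by the constants for $\gamma_k$ and $H_k$.

Condition (a) holds by construction. In every later stage, the members of the constant $H_k$ are exactly the elements of the $k$-th stage. So $z_k^*$ is the image of that stage, and these sets increase and cover $B$. By elementarity, $\fB\models|z_k|\leq\lambda$. This gives (b).

For (c), let $y\in H_0$ have size at most $\lambda$. If $y$ is non-empty, then $H_0$ contains a surjection from $\lambda$ onto $y$. Since $\lambda\subseteq H_0$, we get $y\subseteq H_0$ in either case. Thus $y$ has the same members in every approximation, and all the embeddings fix them. Hence $y^*=y$. \qed

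\end{document}
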